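\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amstext,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{main-theorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The critical growth of centres of Oka blow-ups]{The critical growth of centres \\ of Oka blow-ups of affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
L\'arusson and Truong proved that $\C^n$, or any manifold of Class $\A$, stays Oka when it is blown up along an algebraic submanifold. This can fail for a transcendental centre. A $d$-dimensional centre in $\C^n$ is algebraic exactly when its volume in the ball of radius $r$ is $O(r^{2d})$. We determine how far the exponent $2d$ can be raised. For $0\leq d\leq n-2$, the blow-up is Oka if the growth exponent of the centre is smaller than $2n-2d/(n-1)$, and there is a smooth centre with exactly this exponent whose blow-up is not even dominable. We also prove that a discrete set with $O(r^{2n})$ points in the ball of radius $r$ is tame. In particular, every uniformly discrete subset of $\C^n$, $n\geq 2$, is tame.
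\end{abstract}

\maketitle

\section{Introduction and Results}

\noindent
A complex manifold is Oka if holomorphic maps into it from neighbourhoods of compact convex subsets of affine spaces can be approximated by entire maps (see \cite{Forstneric2011}). An Oka manifold of dimension $n$ is dominable: it receives a holomorphic map from $\C^n$ that is \textit{nondegenerate}, that is, of rank $n$ somewhere. This paper is concerned with the centres along which $\C^n$, $n\geq 2$, can be blown up without losing these properties.

Take an algebraic manifold covered by Zariski-open copies of $\C^n$ and remove an algebraic subvariety of codimension at least $2$. The result is said to be of Class $\A$. By a \textit{chart} in it we mean a Zariski-open subset identified with $\C^n\setminus S$, where $S$ is algebraic of codimension at least $2$. Our starting point is the main theorem of \cite{LT2017}, which extends a result of Gromov on point centres \cite{Gromov1989}.

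\begin{theorem*}[L\'arusson and Truong]
If $X$ is of Class $\A$ and $A$ is an algebraic submanifold of $X$, then the blow-up of $X$ along $A$ is Oka.
\end{theorem*}

The hypothesis on $X$ has since been weakened by Kaliman, Kutzschebauch, and Truong \cite{KKT2018} and by Kusakabe \cite{Kusakabe2020}; see also \cite{Banecki2024}. The hypothesis that $A$ be algebraic cannot simply be dropped. Using the unavoidable sets of Rosay and Rudin \cite{RR1988}, Kusakabe found discrete centres in $\C^n$ with nondominable blow-ups \cite[Example A.3]{Kusakabe2021}, and for $n\geq 3$, Du found such centres biholomorphic to $\C$ \cite[Theorem 1.6]{Du2026}.

On the positive side, the blow-up of $\C^n$ at a discrete set is Oka if the set is \textit{tame}, that is, if an automorphism takes it into $\mathbb N\times\{0\}^{n-1}$ \cite[Proposition 6.4.11]{Forstneric2011}. Lattices are tame \cite{BL2000}. The closest predecessor of our results is Winkelmann's theorem that a sequence $(a_j)$ with $\sum|a_j|^{-(2n-2)}<\infty$ is tame \cite{Winkelmann2008}.

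Let $B_r$ be the closed ball of radius $r$ about $0$ in $\C^n$, and $B(p,r)=p+B_r$. For an analytic set $A$ of pure dimension $d$ in an open subset of $\C^n$, let $V_A(r)$ be the $2d$-dimensional volume of $A\cap B_r$. Set
\[ \gamma(A)=\limsup_{r\to\infty}\frac{\log^+V_A(r)}{\log r}, \qquad \kappa(n,d)=2n-\frac{2d}{n-1}. \]
We call an analytic set $A$ \textit{subcritical} if $\gamma(A_d)<\kappa(n,d)$ for all $d\leq n-2$, where $A_d$ is the union of the $d$-dimensional components of $A$. By Stoll's theorem, a closed analytic subset of $\C^n$ of pure dimension $d$ is algebraic if and only if $V_A(r)=O(r^{2d})$ (see \cite{Chirka1989}). For $d\leq n-2$ we have $2d<2n-2<\kappa(n,d)$, so algebraic sets are subcritical.

Our main result replaces algebraicity of the centre by the best possible bound on its growth exponent.

\begin{main-theorem}
{\rm (a)} Let $X$ be a connected manifold of Class $\A$ and let $A\neq X$ be a closed complex submanifold of $X$, not necessarily connected. If $A$ is subcritical in one chart, then the blow-up of $X$ along $A$ is Oka.

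{\rm (b)} Whenever $0\leq d\leq n-2$, there is a closed complex submanifold $A$ of $\C^n$ of pure dimension $d$ with $\gamma(A)=\kappa(n,d)$, such that the blow-up of $\C^n$ along $A$ is not dominable, and hence not Oka.
\end{main-theorem}

For curves in $\C^3$, for example, the algebraic exponent is $2$ and the critical exponent is $5$. The two parts of the Main Theorem come from the next two results.

\begin{theorem} \label{t:complement}
Let $A$ be a subcritical closed analytic subset of $\C^n$ of codimension at least $2$. Then the complete holomorphic vector fields on $\C^n$ that vanish on $A$ span the tangent space at every point of $\C^n\setminus A$. Hence $\C^n\setminus A$ is Oka.
\end{theorem}

\begin{theorem} \label{t:unavoidable}
Let $0\leq d\leq n-2$. There is a closed complex submanifold $A$ of $\C^n$ of pure dimension $d$ with $\gamma(A)=\kappa(n,d)$, such that every nondegenerate holomorphic map $F:\C^n\to\C^n$ takes a value in $A$ at some point where its Jacobian determinant $JF$ does not vanish.
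\end{theorem}

To prove Theorem \ref{t:complement}, we combine the shears used by Gromov \cite[\S 0.5.B]{Gromov1989} with Winkelmann's idea of choosing a projection at random \cite{Winkelmann2008}. With linear projections, this method stops at the exponent $2n-2$. We use polynomial projections whose fibres approach each other at infinity, equally fast in all transverse directions. Theorem \ref{t:unavoidable} is a quantitative version, in every dimension, of the existence of unavoidable sets \cite{RR1988}.

To pass from the complement to the blow-up, we use the following recent theorem. We quote it in the form stated in \cite{GKW2026}; see also the local characterisations of Oka manifolds in \cite{ADGWX2026}. It is used only to deduce part (a) of the Main Theorem from Theorem \ref{t:complement}.

\begin{theorem*}[Removability]
A connected complex manifold is Oka if it has a proper closed analytic subset whose complement is Oka.
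\end{theorem*}

For discrete centres we can also handle growth of the exact order $r^{\kappa(n,0)}=r^{2n}$.

\begin{theorem} \label{t:discrete}
A subset $E$ of $\C^n$, $n\geq 2$, with $O(r^{2n})$ points in $B_r$ is tame, so the blow-up of $\C^n$ at $E$ is Oka. This applies in particular if the distances between distinct points of $E$ have a positive lower bound.
\end{theorem}

By Theorem \ref{t:unavoidable}, $O(r^{2n})$ cannot be replaced by $r^{2n+o(1)}$.

\begin{remark}
The examples in Theorem \ref{t:unavoidable} satisfy $V_A(r)\leq r^{\kappa(n,d)+o(1)}$. For $d\geq 1$, we do not know whether the finer condition $V_A(r)=O(r^{\kappa(n,d)})$ makes the blow-up Oka.
\end{remark}

Theorems \ref{t:complement} and \ref{t:unavoidable} are proved in Sections \ref{sec:complement} and \ref{sec:unavoidable}. The Main Theorem and Theorem \ref{t:discrete} are proved in Section \ref{sec:other}.

\section{Proof of Theorem \ref{t:complement}}
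\label{sec:complement}

\subsection{}
We first construct polynomial coordinates with thin tubes. Let $m=n-1$. For a monic polynomial $Q(s)=s^m+c_1s^{m-1}+\cdots+c_m$, let $\tau(s)=s+O(1)$ be the branch of $Q^{1/m}$ near infinity. For $j=1,\ldots,m$, let $P_j$ be the polynomial part of $\tau^j$ (a Faber polynomial). Then $P_j(0)$ is the sum of $jc_j/m$ and a polynomial in $c_1,\ldots,c_{j-1}$. So $u=(P_1(0),\ldots,P_m(0))$ is a system of polynomial coordinates on the space $\C^m$ of all such $Q$.

Translating the variable of $Q$ translates that of each $P_j$. Hence
\[ S_s(u)=(P_1(s),\ldots,P_m(s)) \]
is an algebraic action of $\C$ on $\C^m$. We have $S_s(0)=(s,s^2,\ldots,s^m)$ and, uniformly for bounded $u$,
\begin{equation} \label{eq:faber}
S_s(u)=S_{\tau(s)}(0)+O(1/|s|), \qquad s\to\infty.
\end{equation}

For $k\geq 2$, consider the polynomial automorphism $\Phi(t,u)=(t,S_{t^k}(u))$ of $\C\times\C^m$, the algebraic curve $\Gamma=\Phi(\C\times\{0\})$, and the tubes $T_\rho=\Phi(\{|u|\leq\rho\})$. For $|u|\leq\rho$ and large $t$, we can write $\tau(t^k)=t_1^k$ with $t_1=t+O(|t|^{1-k})$. By (\ref{eq:faber}),
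\[ \Phi(t,u)=\Phi(t_1,0)+O(|t|^{1-k}), \]
while $|\Phi(t,u)|$ is comparable to $|t|^{km}$. Therefore
\begin{equation} \label{eq:thin}
\operatorname{dist}(z,\Gamma)=O(|z|^{-\beta}) \quad\text{as } z\to\infty \text{ in } T_\rho, \qquad \beta=\frac{k-1}{k(n-1)}.
\end{equation}

Pick $\sigma_d$ with $\gamma(A_d)<\sigma_d<\kappa(n,d)$. Since $\kappa(n,d)=2n-2+2(n-d-1)/(n-1)$, we can fix $k$ so large that
\begin{equation} \label{eq:k}
\sigma_d<2n-2+2\beta(n-d-1), \qquad d=0,\ldots,n-2.
\end{equation}

\subsection{}
We claim that for almost every $L\in GL_n(\C)$, the set $L(T_\rho)\cap A$ is compact for all $\rho$. It suffices to fix $\rho$ and $d$ and let $L$ range over a compact set $\mathscr L\subset GL_n(\C)$.

Let $R$ be large and $\delta=R^{-\beta}$. By Lelong's inequality, an analytic set of pure dimension $d$ has volume at least $c\delta^{2d}$ in every ball of radius $\delta$ centred on it \cite{Chirka1989}. Taking a maximal $\delta$-separated subset, we see that for fixed $C$, the set $A_d\cap B_{CR}$ is covered by $O(R^{\sigma_d}\delta^{-2d})$ balls of radius $\delta$. The same argument for $\Gamma$, together with (\ref{eq:thin}), covers $T_\rho\cap\{R\leq|z|\leq 2R\}$ by $O(R^2\delta^{-2})$ balls of radius $O(\delta)$, with centres of norm at least $R/2$.

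The set of $L\in\mathscr L$ that make a given ball of the second family meet a given ball of the first has Lebesgue measure $O((\delta/R)^{2n})$. So the set of $L\in\mathscr L$ for which $L(T_\rho\cap\{R\leq|z|\leq 2R\})$ meets $A_d$ has measure
\[ O\big(R^{\sigma_d+2-2n-2\beta(n-d-1)}\big). \]
By (\ref{eq:k}), this is summable over $R=2^j$. The claim follows from the Borel--Cantelli lemma.

\subsection{}
Take a point outside $A$. Translations preserve subcriticality, so we may assume that the point is $0$. The pairs $(L,t)\in GL_n(\C)\times\C^*$ with $L\Phi(t,0)\in A$ form an analytic set of dimension at most $n^2-1$. Thus almost every $L$ also satisfies $L(\Gamma)\cap A=\varnothing$.

For such $L$, use $(t,u)=(L\Phi)^{-1}$ as coordinates on $\C^n$. The projection $u$ is proper on $A$, so by Remmert's theorem, $u(A)$ is a closed analytic subset of $\C^m$. It does not contain $0$. Take an entire function $h$ that vanishes on $u(A)$ with $h(0)=1$. The vector field $h(u)\,\partial/\partial t$ is complete and vanishes on $A$. Its value at the origin is $L(1,0,\ldots,0)$, and these vectors span $\C^n$ as $L$ varies.

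The flows of such fields preserve $\C^n\setminus A$. Composing finitely many of them, we obtain a spray on $\C^n\setminus A$ that dominates over any given compact subset. A manifold with this property is Oka \cite[Corollary 5.5.12]{Forstneric2011}. \qed

\section{Proof of Theorem \ref{t:unavoidable}}
\label{sec:unavoidable}

\noindent
We first show that the image of a nondegenerate map contains long pieces that are not too thin. Then we construct a submanifold that meets all such pieces.

A \textit{rescaling} of an entire map $F$ is a map $z\mapsto F(p+\rho z)$ with $p\in\C^n$ and $\rho>0$. Call an entire map $G:\C^n\to\C^n$ \textit{$(R,\eps)$-large} if
\[ |G|\leq R \text{ on } B_1, \qquad \|dG(0)\|\geq R^{1-\eps}, \qquad |JG(0)|\geq R^{-\eps}. \]

\begin{proposition} \label{p:large}
There is a nonincreasing function $\eps_0(R)\to 0$, depending only on $n$, such that every nondegenerate $F:\C^n\to\C^n$ has an $(R,\eps_0(R))$-large rescaling for an unbounded set of $R$.
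\end{proposition}

The proof occupies \ref{ss:slow}--\ref{ss:end}. It uses a selection of scales in the spirit of the lemmas of Zalcman and Brody. Write $M_G(r)=\max_{B_r}\log^+|G|$. We often use the three circles theorem: the maximum of a plurisubharmonic function on $B(p,r)$ is a convex function of $\log r$.

In \ref{ss:slow}--\ref{ss:tract} we fix $a\in(0,1)$. The number $h$ is assumed to exceed a bound depending only on $n$ and $a$. Implied constants depend only on $n$ and $a$, except that those in $O(a)$ depend only on $n$.

\subsection{} \label{ss:slow}
First consider slow growth. Suppose that
\[ M_G(1)=h, \quad M_G(4)\leq H:=(1+3a^2)h, \quad |G(0)|\leq e^h/2, \quad |JG(0)|\geq 1. \]
Let $v=\log|JG|$ and $w=\log\|dG\|$. By Cauchy's estimate, $w\leq H$ and $v\leq nH$ on $B_3$. There is $x\in B_1$ with $w(x)\geq h-1$. The nonnegative superharmonic function $H-w$ has mean at most $4a^2h$ on $B(x,2)$, and hence at most $4^{n+1}a^2h$ on $B_1$. The mean of $v$ on $B_1$ is nonnegative. So there is $y\in B_1$ with
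\[ v(y)-(H-w(y))/a\geq -4^{n+1}ah. \]
Then $v(y)\geq -O(a)H$ and $H-w(y)\leq O(a)H$. Thus $G(y+\cdot)$ is $(e^H,O(a))$-large.

\subsection{} \label{ss:select}
Call a pair $(G,h)$ \textit{$a$-admissible} if
\[ M_G(1)\leq h, \qquad M_G(2)\geq(1+a^2)h, \qquad |JG(0)|\geq e^{-h}. \]

\noindent
\textbf{Claim.} For each integer $K\geq 2$, there is a constant $C(K)$ with the following property. If $(G,h)$ is $a$-admissible and $M_G(K)>C(K)h$, then there are $p\in B_K$ and $h'\in[2h,C(K)h]$ such that $(G(p+\cdot/4),h')$ is $a'$-admissible for all $a'\in(0,1)$.

Let $H(r)=\max\{h,M_G(r)\}$ and $C(K)=(2C')^{20K}$, where $C'\geq 2$ is chosen below. There is a first $r<K$ in the sequence $1,\frac{21}{20},\frac{22}{20},\ldots$ with $H(r+\frac1{20})>2C'H(r)$. Take $x$ with $|x|=r+\frac1{20}$ and $\log|G(x)|>2C'H(r)$. Let $p_0$ be the point of the segment $[0,x]$ with $|p_0|=r-\frac3{10}$. For every $p\in B(p_0,\frac1{20})$, we have $B(p,\frac14)\subset B_r$ and $x\in B(p,\frac12)$.

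The subharmonic function $\log|JG|$ is at most $nH(r)+O(1)$ on $B_{r-1/4}$ and at least $-H(r)$ at $0$. By the mean value inequality, if $C'$ is large enough in terms of $n$ and $K$, some $p\in B(p_0,\frac1{20})$ satisfies $4^{-n}|JG(p)|\geq e^{-C'H(r)}$. The claim follows with $h'=C'H(r)$.

\subsection{} \label{ss:tract}
Choose $j\geq 1$ with $4^{-n}a(1+ja^2)\geq n+4$. Put $K_1=2^{j+1}$ and $C_1=C(K_1+1)$. Then choose an integer $K_2$ with
\[ \log(4K_2)\geq(n+1)(C_1+1)\log(4K_1), \]
and put $C_2=C(K_2+3)$. Suppose that $(G,h)$ is $a$-admissible and
\begin{equation} \label{eq:control}
M_G(K_1+1)\leq C_1h, \qquad M_G(K_2+3)\leq C_2h.
\end{equation}
We will find an $(R,O(a))$-large rescaling of $G$ with $h\leq\log R=O(h)$.

Let $s=e^{-ah/(4n)}$. Define continuous plurisubharmonic functions
\[ U(z)=\max_{B(z,s)}\log^+|G|, \qquad V(z)=\max_{B(z,s)}\log|JG|, \qquad W=V+aU. \]
Since $\log(1/s)$ is a fixed multiple of $h$, the three circles theorem gives the following.
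\begin{itemize}
\item[($*$)] If $\phi$ is plurisubharmonic, $\max_{B(z,1)}\phi\leq O(h)$, and $\max_{B(z,s')}\phi\geq-O(h)$, where $s'$ is $s$ or $2s$, then $\max_{B(z,4s)}\phi\leq\max_{B(z,s')}\phi+O(1)$.
\end{itemize}
In particular, for $z\in B_{K_2+1}$ we have $|G|=O(e^{U(z)})$ on $B(z,4s)$. Cauchy's estimate then gives $V\leq nU+ah/4+O(1)$, so
\begin{equation} \label{eq:W}
W\leq(n+1)U+h \quad\text{on } B_{K_2+1}.
\end{equation}
Thus $W\leq(n+2)h$ on $B_{1/4}$.

By admissibility and convexity, $M_G(2^j)\geq(1+ja^2)h$. The mean of $W$ on $B_{K_1}$ is therefore at least $-h+4^{-n}aM_G(2^j)\geq(n+3)h$. Take $x\in B_{K_1}$ with $W(x)\geq(n+3)h$, and let $\Omega$ be the connected component of $\{W>(n+2)h,\ |z|<K_2+1\}$ containing $x$. By (\ref{eq:W}), $U>h$ on $\Omega$.

The function equal to $W-(n+2)h$ on $\Omega$ and to $0$ elsewhere is plurisubharmonic for $|z|<K_2+1$. It vanishes on $B_{1/4}$ and is at least $h$ at $x$. By convexity, its maximum on $B_{K_2}$ is at least $(n+1)(C_1+1)h$. So by (\ref{eq:W}), $U\geq(C_1+1)h$ somewhere in $\Omega$. As $U(x)\leq C_1h$, the interval $U(\Omega)$ has length at least $h$.

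We deduce that some $z\in\Omega$ satisfies
\begin{equation} \label{eq:derivative}
\max_{B(z,2s)}\|dG\|\geq e^{(1-a)U(z)}.
\end{equation}
Otherwise, for $z,z'\in\Omega$ with $|z-z'|\leq s$, we would have $|e^{U(z')}-e^{U(z)}|\leq e^{(1-a)U(z)}$, and so $|U(z')-U(z)|\leq 2e^{-ah}$. Since $\Omega$ is covered by $O(s^{-2n})=O(e^{ah/2})$ balls of radius $s$ centred in $\Omega$, the length of $U(\Omega)$ would be $O(e^{-ah/2})$, a contradiction.

Fix $z\in\Omega$ satisfying (\ref{eq:derivative}), and let $R_0=e^{U(z)}\in[e^h,e^{C_2h}]$. On $B(z,2s)$, some entry $g$ of $dG$ has maximum modulus at least $R_0^{1-a}/n$. Since $W(z)>0$, $JG$ has maximum modulus at least $R_0^{-a}$ there. By ($*$), both maxima grow by a bounded factor when the radius is doubled.

Rescale $B(z,4s)$ to $B_4$ and divide the two functions by these maxima. They then lie in a fixed normal family with no limit that vanishes identically, and the same is true of their product. Hence there is $y\in B(z,2s)$ with $|g(y)|\geq cR_0^{1-a}$ and $|JG(y)|\geq cR_0^{-a}$, where $c=c(n,a)>0$. As $s\geq R_0^{-a}$, the map $G(y+s\,\cdot)$ is $(R,O(a))$-large, with $R$ a constant multiple of $R_0$.

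\subsection{} \label{ss:end}
Let $N(a)\geq 2$ exceed $K_2+3$, $C_1$, $2C_2$, and the lower bounds on $h$ used above. Choose a nonincreasing function $a(h)\to 0$ that decreases so slowly that $N(a(h))\leq\log h$ for large $h$. Call $(G,h)$ admissible if it is $a(h)$-admissible.

Let $F$ be nondegenerate. We may assume that $JF(0)\neq 0$. Let $r$ be large, $G=F(r\,\cdot)$, and $h=M_F(r)$. If neither $(G,h)$ nor $(F(2r\,\cdot),M_F(2r))$ is admissible, then $M_G(4)\leq(1+a(h)^2)^2h$, so \ref{ss:slow} applies.

Otherwise we have an admissible pair. As long as (\ref{eq:control}) fails, we replace the pair using the claim in \ref{ss:select}. The successive values of $h$ satisfy $2h_i\leq h_{i+1}\leq h_i\log h_i$, so $\log h_i$ grows at most polynomially in $i$. In the original coordinates, the $i$-th rescaling has radius $O(4^{-i}r)$, and its centre moves by $O(4^{-i}r\log h_i)$ at the next step. If the process never stopped, the balls would converge to a point near which $F$ is unbounded. So it stops, and then \ref{ss:tract} applies.

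In both cases we obtain an $(R,O(a(h)))$-large rescaling of $F$, for some $h\geq M_F(r)$ with $h\leq\log R\leq h^2$. This proves Proposition \ref{p:large}, with $\eps_0(R)$ a constant multiple of $a(\sqrt{\log R})$.

\subsection{}
Let $q=n-d$. Given $\eps\in(0,\frac14)$ and $R>1$, put
\[ D=\big\lceil R^{\,2-\frac{2d}{q(n-1)}+2\eps}\big\rceil, \qquad \Delta=\{\zeta\in\C:R^{1-2\eps}\leq|\zeta|\leq R\}. \]
A \textit{grid} is a set $\{z\in\C^n:\ell_i(z)\in E_i,\ i=1,\ldots,q\}$, where $\ell_1,\ldots,\ell_q$ are orthonormal linear forms and each $E_i$ consists of $D$ points of $\Delta$.

\begin{proposition} \label{p:grids}
Fix $\eps$. For every large $R$, there are $\lceil\log^2R\rceil$ grids and a finite subset $Z_R$ of their union with the following property. If $G$ is $(R_0,\eps/(2n+2))$-large with $R/4\leq R_0\leq R/2$, then there is $z\in Z_R$ such that every point of $B(z,R^{-2n-2})$ is a value of $G$ at a point where $JG\neq 0$.
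\end{proposition}

\begin{proof}
Positive constants $c$, $C$, $k$ will depend only on $n$ and $\eps$. Let $G_1(w)=G(R^{-\eps/(2n+2)}w)$. Truncate the Taylor series of $G_1$ at a sufficiently high fixed degree $k$, and round the coefficients to $R^{-2n-5}\mathbb Z[i]$. This gives a polynomial map $P$ with $|P-G_1|\leq R^{-2n-4}$ on $B_1$. It is $(R,\eps)$-large, and there are at most $R^C$ possibilities for it.

Say that a grid \textit{catches} $P$ if it contains $P(w)$ for some $w\in B_{1/2}$ with $|JP(w)|\geq R^{-2\eps}$. In that case $|JG_1(w)|\geq R^{-1}$. The first and second derivatives of $G_1$ are $O(R)$ on $B_{3/4}$, so $\|dG_1(w)^{-1}\|=O(R^n)$. By the inverse function theorem, $G_1$ maps $B(w,cR^{-n-1})$ biholomorphically onto a set containing a ball of radius $c'R^{-2n-1}$ about $G_1(w)$. This ball contains $B(P(w),R^{-2n-2})$.

It therefore suffices to show that a random grid catches a given $P$ with probability at least $c$. Indeed, $R^C(1-c)^{\log^2R}<1$ for large $R$, so some choice of $\lceil\log^2R\rceil$ grids then catches every $P$, and we put one point $P(w)$ into $Z_R$ for each $P$.

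Let $\Lambda_l$ be the product of the $l$ largest singular values of $dP(0)$, with $\Lambda_0=1$. For $1\leq l\leq q$,
\begin{equation} \label{eq:Lambda}
\Lambda_l\geq\Lambda_1^{\frac{n-l}{n-1}}\Lambda_n^{\frac{l-1}{n-1}}\geq R^{\frac{n-l}{n-1}-\eps}\geq R^{\frac{ld}{q(n-1)}-\eps}.
\end{equation}
Let $\ell_1,\ldots,\ell_q$ be rows of a Haar-distributed unitary matrix, and let $g_i=\ell_i\circ P$. With probability at least $\frac12$, all minors of such a matrix have modulus at least $c$. Apply this after a singular value decomposition of $dP(0)$. We find that with probability at least $\frac12$, for every nonempty $I\subset\{1,\ldots,q\}$, some maximal minor of the derivative of $g_I=(g_i)_{i\in I}$ has modulus at least $c\Lambda_{|I|}$ at $0$. Fix such forms and minors.

By compactness, a polynomial of bounded degree is at least a constant times its largest coefficient in modulus, outside a subset of $B_{1/2}$ of any prescribed small measure. So there is a compact set $\Sigma\subset B_{1/2}$ of measure at least $c$ on which the chosen minors have modulus at least $c\Lambda_{|I|}$, $|JP|\geq R^{-2\eps}$, and all the $g_i$ take values in $\Delta$.

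Let $\nu_I$ be the density of the image under $g_I$ of normalised Lebesgue measure on $\Sigma$. Complete $g_I$ to a map into $\C^n$ by the coordinates not involved in the chosen minor. By B\'ezout's theorem, this map is at most $k^{|I|}$-to-one on $\Sigma$. Changing variables and integrating out the added coordinates gives $\nu_I\leq C\Lambda_{|I|}^{-2}$.

Now choose all the points of $E_1,\ldots,E_q$ independently and uniformly in $\Delta$. Let $\nu=\nu_{\{1,\ldots,q\}}$, taken to vanish off the image of $\Sigma$, and let
\[ Y=\sum_{e\in E_1\times\cdots\times E_q}\nu(e), \qquad \mu=\frac{D}{\operatorname{area}\Delta}. \]
Then $\mathbb EY=\mu^q$. Group the pairs $e,e'$ by the set $I$ of places in which they agree. Since the $\nu_I$ are the marginals of $\nu$,
\[ \mathbb EY^2\leq\mu^{2q}+\sum_{I\neq\varnothing}\mu^{2q-|I|}\int\nu_I^2\leq C\mu^{2q}\sum_{l=0}^q\mu^{-l}\Lambda_l^{-2}. \]
The last sum is bounded by (\ref{eq:Lambda}) and the choice of $D$. By the Cauchy--Schwarz inequality, $Y>0$ with probability at least $c$, and then the grid catches $P$.
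\end{proof}

\subsection{}
It remains to assemble the grids into a submanifold. Choose a nonincreasing function $\eps(R)\to 0$ with $\eps(R)\geq(2n+2)\eps_0(R/4)$, decreasing so slowly that Proposition \ref{p:grids} holds with $\eps=\eps(R)$ for all large $R$. Let $R$ run through the large powers of $2$. By Propositions \ref{p:large} and \ref{p:grids}, a set $A$ has the mapping property in Theorem \ref{t:unavoidable} as soon as
\begin{equation} \label{eq:near}
A\cap B(z,R^{-2n-2})\neq\varnothing \quad\text{for all $R$ and all } z\in Z_R.
\end{equation}

Number the grids $b=1,2,\ldots$ so that their parameters $R_b$ do not decrease, and mark on each grid the points of $Z_{R_b}$ that it contains. The $b$-th grid is the zero set of a polynomial map $P_b:\C^n\to\C^q$ with components $\prod_{e\in E_i}(\ell_i-e)$ of degree $D_b$, and $P_b$ is a submersion along it. The components have no zeros on $B_{r_b}$, where $r_b=\frac12R_b^{1-2\eps(R_b)}$. This remains true after a small translation of the grid. Below, maps into $\C^q$ are multiplied and divided componentwise.

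Starting with $f_0=(1,\ldots,1)$, we construct polynomial maps $f_b:\C^n\to\C^q$ that are submersions along their zero sets $X_b$, with finitely many marked points on each $X_b$. Given $f_{b-1}$, translate the $b$-th grid and its marked points by a small generic vector. Then no component of $f_{b-1}$ vanishes at a new marked point, and no component of $P_b$ vanishes at an old one. So $f_{b-1}P_b$ vanishes and is a submersion at all the marked points. Put
\[ f_b=f_{b-1}P_b-c_b, \]
where $c_b$ is a small regular value of $f_{b-1}P_b$, and move each marked point to a nearby point of $X_b$. We keep the translations and the $c_b$ so small that a marked point coming from $Z_R$ travels a total distance less than $R^{-2n-2}$. By B\'ezout's theorem and the volume bound for algebraic sets,
\begin{equation} \label{eq:bezout}
V_{X_b}(r)\leq C(D_1+\cdots+D_b)^q\,r^{2d}.
\end{equation}

On $B_{r_b}$ we have, for $j\geq b$,
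\[ \frac{f_j}{P_b\cdots P_j}=f_{b-1}-\sum_{i=b}^j\frac{c_i}{P_b\cdots P_i}. \]
If the $c_i$ are successively chosen small enough, then for every $b$ these maps converge on $B_{r_b}$ to a limit $f^{(b)}$ as close to $f_{b-1}$ as we wish. We make it so close that in $B_{r_b/2}$ it is a submersion along its zero set, and this zero set has volume at most $V_{X_{b-1}}(r_b)+1$. Since $f^{(b+1)}=P_bf^{(b)}$ on $B_{r_b}$, the zero sets fit together to form a closed submanifold $A$ of $\C^n$ of pure dimension $d$. It contains the limits of the marked points, so (\ref{eq:near}) holds.

For large $r$, let $b$ be the first index with $r_b\geq 2r$. Then $R_b$ and $r_b$ are both $r^{1+o(1)}$, and $b=O(\log^3R_b)$. By (\ref{eq:bezout}),
\[ V_A(r)\leq r^{\,2q-\frac{2d}{n-1}+2d+o(1)}=r^{\kappa(n,d)+o(1)}. \]
Thus $\gamma(A)\leq\kappa(n,d)$. Equality holds by Theorem \ref{t:complement}, since $\C^n\setminus A$ is not dominable. \qed

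\section{Other Proofs}
\label{sec:other}

\begin{proof}[Proof of the Main Theorem]
(a) Components of $A$ of codimension $1$ do not affect the blow-up, so we discard them. Let $A$ be subcritical in the chart $\C^n\setminus S$, and let $A'$ be the closure in $\C^n$ of the part of $A$ in the chart. Bishop's theorem says that a pure-dimensional analytic subset of $\C^n\setminus S$ with finite volume in every ball has analytic closure in $\C^n$ (see \cite{Chirka1989}). Hence $A'\cup S$ is a subcritical closed analytic set of codimension at least $2$.

By Theorem \ref{t:complement}, $\C^n\setminus(A'\cup S)$ is Oka. It is biholomorphic to the complement of a proper closed analytic subset of the blow-up, so the blow-up is Oka by the removability theorem.

(b) Let $\pi:B\to\C^n$ be the blow-up along the submanifold $A$ of Theorem \ref{t:unavoidable}. If $f:\C^n\to B$ were nondegenerate, then $F=\pi\circ f$ would be too. But $d\pi$ is singular at every point of $\pi^{-1}(A)$, since $A$ has codimension at least $2$. So $JF$ would vanish on $F^{-1}(A)$, contradicting Theorem \ref{t:unavoidable}.
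\end{proof}

\begin{proof}[Proof of Theorem \ref{t:discrete}]
We may assume that $E$ is infinite. Write points of $\C^n$ as $(t,u)$, with $u=(z,w)\in\C\times\C^{n-2}$. A set on which the projection $u$ has finite fibres and closed discrete image is tame \cite[Theorem 3.9]{RR1988}. So we need an automorphism $\Phi$ such that $u\circ\Phi^{-1}$ tends to infinity along $E$.

Let $K(T,\rho)=\{|t|\leq T,\ |u|\leq\rho\}$. Call an automorphism $\Phi$ \textit{directed} if $J\Phi=1$ and the class $[\Phi(t,z,w)]\in\P^{n-1}$ converges to a single point as $z\to\infty$, locally uniformly in $(t,w)$. The identity is directed.

\noindent
\textbf{Claim.} There is $\eta>0$, depending only on $E$, with the following property. Let $K=K(T,\rho)$ and $K'=K(T',\rho)$, where $T<T'$ and $\vol(K'\setminus K)\leq\eta$. Let $\Phi$ be directed, $M\subset\C^n$ be compact, and $\delta>0$. Then there is a directed $\Phi'$ such that
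\begin{itemize}
\item[(i)] $E\cap\Phi'(K')\subset\Phi(K)$,
\item[(ii)] $|\Phi'-\Phi|<\delta$ on $K$,
\item[(iii)] $|t\circ\Phi'^{-1}-t\circ\Phi^{-1}|<\delta$ on $M$, and $|\Phi'^{-1}-\Phi^{-1}|<\delta$ on $M\cap\{|t\circ\Phi^{-1}|\leq T\}$.
\end{itemize}

To prove the claim, take $T^+\in(T,T')$ so close to $T$ that $K^+=K(T^+,\rho)$ satisfies $E\cap\Phi(K^+)=E\cap\Phi(K)$. Let $v$ be a unit vector representing the limit direction of $\Phi$, let $v'$ be a unit vector orthogonal to $v$, and let $\omega(x,y)=\langle x,v\rangle\langle y,v'\rangle-\langle x,v'\rangle\langle y,v\rangle$. We take $\Phi'=\phi\circ\Phi\circ\psi_k$, where
\[ \psi_k(t,z,w)=\big(t,z+e^{-\sqrt k}(t/T^+)^k,w\big), \qquad \phi(x)=x+\eps\,\omega(x,b)^2b+a, \]
with $b\in B(v',\frac14)$ and $a\in B_\eps$. These maps are automorphisms with Jacobian $1$. If $[x]$ is close to $[v]$, then $|x|/2\leq|\omega(x,b)|\leq 2|x|$. Hence $\Phi'$ is directed, with limit direction $[b]$.

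Fix $\eps$ small. Then for all large $k$ and all $a$ and $b$, conditions (ii) and (iii) hold and $E\cap\Phi'(K^+)\subset\Phi(K)$. It remains to make $\phi(Z_k)$ miss $E$, where $Z_k=\Phi(\psi_k(K'\setminus K^+))$.

Choose $a$ and $b$ independently and uniformly. By Fubini's theorem, the expected number of points of $E$ in $\phi(Z_k)$ is $\int_{Z_k}\chi$, where
\[ \chi(x)=\frac1{\vol B_\eps}\sum_{e\in E}\operatorname{Prob}\big(|x+\eps\,\omega(x,b)^2b-e|\leq\eps\big). \]
The function $\chi$ is locally bounded. Suppose that $[x]$ is close to $[v]$ and $|x|\geq 1/\eps$, and let $R=\eps|x|^2$. The map $b\mapsto x+\eps\,\omega(x,b)^2b$ is at most $3$-to-one on $B(v',\frac14)$, has Jacobian determinant $3\eps^n\omega(x,b)^{2n}$, and takes values in $B_{6R}$. Its value therefore has probability density $O(R^{-2n})$. Since $E$ has $O(R^{2n})$ points in $B_{7R}$, we get $\chi(x)\leq C$, with $C$ depending only on $E$.

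As $\Phi$ is directed, this bound holds on $Z_k$ outside a bounded set independent of $k$. The volume of the part of $Z_k$ in that set tends to $0$, because $\psi_k\to\infty$ pointwise on $K'\setminus K^+$. Thus $\limsup_k\int_{Z_k}\chi\leq C\eta$. With $\eta=1/(2C)$, the expected number is less than $1$ for large $k$, and the claim follows.

Now exhaust $\C^n$ by an increasing sequence $K_j=K(T_j,\rho_j)$, in which each step either increases $T$ alone and adds volume at most $\eta$, or increases $\rho$ alone. Let $\Phi_1$ be the identity. At a step of the first kind, obtain $\Phi_{j+1}$ from the claim with $\delta=2^{-j}$ and $M=B_j\cup\Phi_j(K_j)$. At a step of the second kind, let $\Phi_{j+1}=\Phi_j$.

By (ii), the maps $\Phi_j$ converge locally uniformly. By the first half of (iii), the functions $t\circ\Phi_j^{-1}$ are locally uniformly bounded, so by the second half, the maps $\Phi_j^{-1}$ also converge locally uniformly. Hence $\Phi=\lim\Phi_j$ is an automorphism.

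Each $e\in E$ lies in the finite set $E\cap\Phi_j(K_j)$ for all large $j$. Let $j(e)$ be the first index from which this always holds. Then $j(e)\to\infty$ along $E$. If $j(e)>1$, then by (i), the step leading to $j(e)$ was of the second kind, so $|u(\Phi_{j(e)}^{-1}(e))|>\rho_{j(e)-1}$. By (iii), the point $\Phi_j^{-1}(e)$ subsequently travels a total distance less than $1$. Thus $|u(\Phi^{-1}(e))|\geq\rho_{j(e)-1}-1$, which tends to infinity along $E$.

So $E$ is tame, and the blow-up is Oka by \cite[Proposition 6.4.11]{Forstneric2011}.
\end{proof}

\end{document}
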